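\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cb}{\operatorname{Cb}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\stp}{\operatorname{stp}}
\newcommand{\acl}{\operatorname{acl}}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\begin{document}

\baselineskip=17pt

\title{On Centralisers and Variants of CM-triviality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Blossier, Martin-Pizarro and Wagner proved that in a stable theory which is $2$-tight with respect to a family $\Sigma$ of partial types, fields are $\Sigma$-internal and groups of finite Lascar rank are nilpotent-by-(almost $\Sigma$-internal). We deduce both statements from a single property of centralisers, which holds in arbitrary rank. The proof uses neither bad groups nor Zilber's field theorem.
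\end{abstract}

\maketitle

\section{Introduction}

Restrictions on canonical bases in a stable theory have algebraic consequences for its groups. The first instance is due to Hrushovski and Pillay \cite{HrPi87}: a one-based group is abelian-by-finite. For the weaker condition of CM-triviality, isolated by Hrushovski \cite{Hr93}, Pillay \cite{Pi95} proved that there are no infinite fields, and that groups of finite Morley rank are nilpotent-by-finite. Wagner \cite{Wa98} extended the latter result to stable groups which are soluble or have enough regular types.

Both conditions require a certain type to be algebraic, and both can be relaxed by asking only that it be almost internal to a given family $\Sigma$. One-basedness then becomes a form of the Canonical Base Property, whose effect on groups was determined by Kowalski and Pillay \cite{KoPi06}. CM-triviality becomes the \emph{$2$-tightness} of Blossier, Martin-Pizarro and Wagner. Their main result \cite[Theorem 3.6]{BMPW12} says that under this hypothesis fields are $\Sigma$-internal, and groups of finite Lascar rank are nilpotent-by-(almost $\Sigma$-internal).

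The proof in \cite{BMPW12} rests on two configurations, each made of a point, a line and a plane. The first is imported from \cite{Pi95} and deals with fields. The second is imported from \cite{Wa98} and deals with bad groups; to apply it, one has to show that the conjugates of a maximal connected nilpotent subgroup intersect trivially and cover the group generically. Simple groups are reduced to these two cases. A general group is then shown to be soluble-by-(almost $\Sigma$-internal), and a further appeal to Zilber's field theorem turns solubility into nilpotency.

This note gives a shorter proof, in which $2$-tightness is used only once. We show in Proposition \ref{P:cent} that if $H$ is any connected subgroup of a connected group $G$, then
$$C_G(H)\big/\bigcap_{g\in G}C_G(H^g)\quad\text{is almost $\Sigma$-internal.}$$
Hence a connected abelian subgroup is almost $\Sigma$-internal as soon as it acts faithfully on its normal closure. For a field we apply this to $K^\times$ inside $K^+\rtimes K^\times$. For a group $G$ with a minimal connected normal subgroup $V$, we apply it to an abelian subgroup of $G/C_G(V)$ inside $V\rtimes G/C_G(V)$. It does not matter whether $V$ is abelian, and no field has to be interpreted.

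Our configuration is the one devised for bad groups by Pillay \cite[Lemma 3.4 and Proposition 3.5]{Pi95} and Wagner \cite[Lemma 2.5]{Wa98}: the plane is a coset of the graph of an inner automorphism, and the line is a coset of its restriction to a generic conjugate of $H$. The new point is that it works for every connected $H$. We do not verify the condition on algebraic closures which occurs in the definition of $2$-tightness. Instead we make it true by taking the intersection in question as our base set, much as in one of Hrushovski's equivalent formulations of CM-triviality \cite{Hr93}, and check that the resulting canonical base is still large enough.

\section{Internality and $2$-tightness}

Throughout, $T$ is a stable theory and $\Sigma$ is an $\emptyset$-invariant family of partial types. We work in a monster model of $T^{\mathrm{eq}}$, so tuples and algebraic closures are imaginary, and $\cb(c/A)$ denotes the canonical base of $\stp(c/A)$. By rank we mean Lascar rank, and $x^g$ stands for $g^{-1}xg$.

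\begin{definition}
The type $\tp(a/A)$ is \emph{$\Sigma$-internal} (resp.\ \emph{almost $\Sigma$-internal}) if, for some $B\supseteq A$ with $a\ind_A B$, the tuple $a$ is definable (resp.\ algebraic) over $B$ together with finitely many realisations of types in $\Sigma$ based on $B$. A set which is type-definable over $A$ is (almost) $\Sigma$-internal if the type over $A$ of each of its elements is.
\end{definition}

\begin{remark}\label{R:int}
By forking calculus, almost $\Sigma$-internality passes to extensions and to non-forking restrictions. Moreover, if $\tp(a/A)$ and $\tp(b/A)$ are almost $\Sigma$-internal, then so is $\tp(c/A)$ for every $c\in\acl(Aab)$. For type-definable sets the notion is therefore independent of the parameters. It is preserved under subsets and finite products, under images by definable maps, and under preimages by finite-to-one definable maps. A type-definable group is almost $\Sigma$-internal whenever its connected component is, as one sees by naming a representative of each coset.
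\end{remark}

\begin{definition}[\cite{BMPW12}]
We say that $T$ is \emph{$2$-tight} with respect to $\Sigma$ if $\tp(\cb(c/A)/\cb(c/B))$ is almost $\Sigma$-internal whenever the tuple $c$ and the sets $A\subseteq B$ satisfy $\acl(Ac)\cap\acl(B)=\acl(A)$.
\end{definition}

This property survives the naming of parameters, since they can be added to $A$ and $B$. For empty $\Sigma$ it is CM-triviality.

We use freely the basic theory of stable groups \cite{Po87,Wa97}. In particular, a connected group has a unique generic type, and the additive and multiplicative groups of an infinite field are connected. By the chain condition, the centraliser of any set equals the centraliser of a finite subset, and so is relatively definable.

Beyond this, we need three classical results. The first two are Reineke's theorem \cite{Re75} and Zilber's indecomposability theorem, in their versions for Lascar rank due to Berline and Lascar \cite{BL86} (see also \cite{Wa97}).

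\begin{fact}\label{F:rank}
Let $G$ be an infinite type-definable group of finite rank.
\begin{enumerate}
\item $G$ has an infinite connected abelian type-definable subgroup.
\item The subgroup generated by a family of connected type-definable subgroups of $G$ is type-definable, and is equal to a finite product of members of the family.
\end{enumerate}
\end{fact}

The third goes back to Hrushovski \cite[Theorem 3.1.1 and Corollary 3.1.2]{Wa97}. It serves only to remove the word ``almost'' from two conclusions.

\begin{fact}\label{F:almost}
A stable field or a stable simple group which is almost $\Sigma$-internal is $\Sigma$-internal.
\end{fact}

\section{Centralisers in $2$-tight theories}

From now on, $T$ is assumed to be $2$-tight with respect to $\Sigma$. We first prove the result on centralisers, which needs no assumption on ranks.

\begin{proposition}\label{P:cent}
Let $H\le G$ be connected type-definable groups, and put $Z=\bigcap_{g\in G}C_G(H^g)$. Then $C_G(H)/Z$ is almost $\Sigma$-internal.
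\end{proposition}

\begin{proof}
The subgroup $Z$ is normal and relatively definable in $G$. Name a model over which $G$, $H$ and $Z$ are defined, and fix $h\in C_G(H)$. We must show that $\tp(hZ)$ is almost $\Sigma$-internal.

Take $w$ generic in $H$ over $h$, and let $m,n,b,g$ be independent generics of $G$ over $h,w$. Put
$$x=mwb,\qquad y=nwg,\qquad k=nh^{-1}m^{-1},\qquad a=b^{-1}hg.$$
As $h$ commutes with $w$, we have $y=kxa$. Replacing in turn $g$ by $a$, then $n$ by $k$, and then $m$ by $x$, we see that $x,k,a,b$ are again independent generics of $G$. Now set
$$c=(x,y),\qquad B=\acl(h,m,n,b,g),\qquad A=\acl(k,a,x)\cap B,$$
and let $F=\cb(c/A)\subseteq A$. Note that $k,a\in A$, and that $w$ is generic in $H$ over $B$.

Since $\acl(Ac)\subseteq\acl(k,a,x)$, we have $\acl(Ac)\cap B=A$. Since $c$ is definable over $m,n,b,g,w$ and $w\ind B$, we have $\cb(c/B)\subseteq\acl(m,n,b,g)$. Thus $2$-tightness gives that
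$$\tp(F/m,n,b,g)\text{ is almost $\Sigma$-internal.}$$
It now suffices to prove that $aZ\in\acl(F)$. Indeed, as $h=bag^{-1}$, the type $\tp(hZ/m,n,b,g)$ will then be almost $\Sigma$-internal, and so will its non-forking restriction $\tp(hZ)$.

Let $k',a'$ realise $\stp(k,a/F)$, with
\begin{equation}\label{E:ind}
k',a'\ind_F B,w.
\end{equation}
The type $\tp(c/F)$ is stationary, and $c$ is independent over $F$ from each of the pairs $(k,a)$ and $(k',a')$. So $k'xa'=y=kxa$. In terms of $e=(k')^{-1}k$ and $z=a'a^{-1}$, this says that
\begin{equation}\label{E:conj}
z=e^{mwb}.
\end{equation}
We shall deduce that $z\in Z$, using in turn the two inclusions $F\subseteq B$ and $F\subseteq\acl(k,a,x)$.

By the first inclusion and \eqref{E:ind}, the element $w$ is still generic in $H$ over $B,k',a'$. As $H$ is connected, \eqref{E:conj} holds for every such generic element in place of $w$. Given $v\in H$, choose $w_1$ generic in $H$ over $B,k',a',v$, and apply this to both $w_1v$ and $w_1$:
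$$z=e^{mw_1vb}=\big(e^{mw_1b}\big)^{v^b}=z^{v^b}.$$
Hence $z$ centralises $H^b$.

By the second inclusion and \eqref{E:ind}, the element $b$ is still generic in $G$ over $k,a,x,k',a'$, and in particular over $z$. As $G$ is connected, $z$ centralises $H^{b'}$ for every $b'$ generic over $z$. By the chain condition, write $Z=\bigcap_{i\le r}C_G(H^{g_i})$, and take $b'$ generic over $z$ and the $g_i$. Each $g_ib'$ is generic over $z$, so
$$z\in\bigcap_{i\le r}C_G(H^{g_ib'})=Z^{b'}=Z.$$

Therefore $aZ=a'Z$. Since $a\ind_F a'$, this coset is algebraic over $F$, as required.
\end{proof}

\begin{lemma}\label{L:min}
Let $\Gamma$ and $V$ be connected type-definable groups of finite rank, with $\Gamma$ acting definably and faithfully on $V$ by automorphisms. If all proper $\Gamma$-invariant type-definable subgroups of $V$ are finite, then $\Gamma$ is almost $\Sigma$-internal.
\end{lemma}

\begin{proof}
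We may suppose that $\Gamma$ is infinite. By Fact \ref{F:rank}(1) it has an infinite connected abelian type-definable subgroup $H$. Let $N$ be the normal closure of $H$ in the connected group $G=V\rtimes\Gamma$. By Fact \ref{F:rank}(2), it is type-definable and a finite product of conjugates of $H$.

Pick a non-trivial $h\in H$. Its centraliser in $V$ is proper, and hence of infinite index. So there are infinitely many commutators $v^{-1}v^h$ with $v\in V$, and they all lie in the $\Gamma$-invariant subgroup $V\cap N$. It follows that $V\le N$.

By faithfulness $H\cap C_G(N)$ is trivial, so the abelian group $H$ embeds into $C_G(H)/C_G(N)$. Proposition \ref{P:cent} shows that $H$ is almost $\Sigma$-internal. The same is then true of $N$, and of $V$. Finally, by the chain condition some finite tuple $\bar v\in V^r$ has trivial centraliser in $\Gamma$. Then $\gamma\mapsto\bar v^\gamma$ is a definable injection of $\Gamma$ into $V^r$.
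\end{proof}

We can now prove the theorem of Blossier, Martin-Pizarro and Wagner. As we work in $T^{\mathrm{eq}}$, interpretable groups are in particular type-definable.

\begin{theorem}\label{T:Main}
Suppose that the stable theory $T$ is $2$-tight with respect to $\Sigma$.
\begin{enumerate}
\item Every interpretable field $K$ is $\Sigma$-internal.
\item Every type-definable group $G$ of finite Lascar rank has a relatively definable nilpotent normal subgroup $N$ such that $G/N$ is almost $\Sigma$-internal. If $G$ is moreover simple and non-abelian, then it is $\Sigma$-internal.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)$ We may suppose that $K$ is infinite. Apply Proposition \ref{P:cent} to the affine group $K^+\rtimes K^\times$ and its abelian subgroup $H=K^\times$. The conjugates of $H$ are the stabilisers of the points of $K$, and each of them fixes exactly one point. An affine map which centralises them all must therefore fix every point, so $Z$ is trivial. Thus $K^\times$ is almost $\Sigma$-internal, and Fact \ref{F:almost} applies.

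\medskip
$(2)$ We argue by induction on the rank of $G$. Let $\mathcal C$ be the family of relatively definable normal subgroups of $G$ with almost $\Sigma$-internal quotient. It contains $G$ and is closed under finite intersections. Choose $C\in\mathcal C$ of minimal rank. If $C$ is finite, then $G$ is almost $\Sigma$-internal, and we take $N=\{1\}$.

Otherwise, let $V$ have minimal rank among the infinite connected type-definable subgroups of $C$ normalised by $G^0$; one such subgroup is $C^0$. For each $g\in G$, Lemma \ref{L:min} applies to the action of $G^0/C_{G^0}(V^g)$ on $V^g$, so this quotient is almost $\Sigma$-internal. The normal subgroup
$$D=\bigcap_{g\in G}C_G(V^g)$$
is a finite subintersection, by the chain condition. Hence the connected component of $G/D$ embeds into a finite product of such quotients, and $D\in\mathcal C$. By minimality of rank, $C\cap D$ has finite index in $C$, and so contains $V$. After replacing $C$ by $C\cap D$, we have $V\le Z(C)$.

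Thus $G/Z(C)$ has smaller rank than $G$. By induction there is some $N_1\in\mathcal C$ containing $Z(C)$ such that $N_1/Z(C)$ is nilpotent. The group $N=N_1\cap C$ belongs to $\mathcal C$, and it is nilpotent because $Z(C)$ is central in it.

If $G$ is simple and non-abelian, then $N$ is trivial, and $G$ is $\Sigma$-internal by Fact \ref{F:almost}.
\end{proof}

\begin{remark}
For empty $\Sigma$, an almost $\Sigma$-internal group is finite. Proposition \ref{P:cent} then says that in a connected CM-trivial stable group, $C_G(H)^0$ is normal for every connected type-definable subgroup $H$. Theorem \ref{T:Main} gives a proof of Pillay's results \cite{Pi95} on CM-trivial fields and groups which does not pass through bad groups.
\end{remark}

\begin{remark}
It is asked in \cite{BMPW12} whether part $(2)$ extends to arbitrary stable groups. Proposition \ref{P:cent} is available in that generality, but our deduction of the theorem uses finite rank for Fact \ref{F:rank}, for the existence of $V$, and for the induction. We do not settle the question here.
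\end{remark}

\end{document}
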